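\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\title[Horizons in random winds]{Horizons in random winds:\\
causality and the failure of homogenization for the G-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The G-equation describes a front which advances at unit speed in a moving fluid. We prove that it need not homogenize in a smooth, incompressible, space-time stationary ergodic flow. The failure is as large as possible. In each dimension $m\geq2$ and for each $A>0$ there is a single polynomially mixing flow, of mean zero and speed at most $A$, for which {\em every} convex positively homogeneous function between $|p|$ and $(1+A)|p|$ is the effective Hamiltonian along some sequence of scales.

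For steady flows, we show that the condition of Cardaliaguet and Souganidis, that the mean flow be slower than the front, is sharp: homogenization can fail for every mean of norm at least one. Both counterexamples persist under any viscosity. They come from the correspondence between Zermelo navigation and Lorentzian causality, which identifies the obstruction as a family of horizons occupying an arbitrarily small fraction of spacetime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ship of unit speed is carried by a wind $W$, and one asks which points it can reach in a given time. This question of Zermelo underlies two theories which have had little contact.

One of them is turbulent combustion. The standard model for a thin flame in a fluid of velocity $W$ is the {\em G-equation}
\begin{equation}\label{G}
\partial_tu^\eps+W\Big(\frac t\eps,\frac x\eps\Big)\cdot Du^\eps+|Du^\eps|=\eps\nu\Delta u^\eps,
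\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
on $(0,\infty)\times\R^m$. The classical equation has $\nu=0$, and the viscous one has $\nu>0$. The equation {\em homogenizes} if, as $\eps\to0$, its solutions converge to those of a deterministic equation $\partial_t\bar u+\bar H(D\bar u)=0$. The effective Hamiltonian $\bar H$ is then the turbulent flame speed.

The other is the causality of spacetimes. Caponio, Javaloyes and S\'anchez \cite{CJS} showed that, for a steady wind of any strength, the reachable sets are the slices of the causal futures of a smooth Lorentzian metric. The Killing field $K=\partial_t$ of this metric is timelike, lightlike or spacelike according as the wind is mild, critical or strong. Regions which the ship cannot enter are bounded by {\em $K$-horizons}, and these occur only where $K$ is not timelike. We use this picture to answer two questions about \eqref{G}.

\begin{enumerate}[(Q1)]
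\item Does the G-equation homogenize in every smooth incompressible wind which is stationary and ergodic in space and time, at least if the wind has mean zero?
\item Does it homogenize in every {\em steady}, smooth, incompressible, stationary ergodic wind, whatever its mean $\bar W$?
\end{enumerate}

Let us recall what is known for $\nu=0$. Periodic winds were treated by Cardaliaguet, Nolen and Souganidis \cite{CNS} and by Xin and Yu \cite{XY}. For steady random winds, after the planar result of Nolen and Novikov \cite{NN}, Cardaliaguet and Souganidis \cite{CS} proved homogenization in all dimensions when $|\bar W|<1$. For unsteady winds with uniformly small mean drift, Burago, Ivanov and Novikov \cite{BIN} proved it assuming a finite range of dependence in time, and Zhang and Zlato\v s \cite{ZZ} relaxed this to a uniform mixing condition in time. In the full ergodic setting of (Q1), Feldman \cite{Fe} proved controllability after a finite waiting time, which is the main ingredient in the steady case.

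Ergodicity in space and time does suffice for convex Hamiltonians of {\em superlinear} growth, by Schwab \cite{Sc} without viscosity and by Kosygina and Varadhan \cite{KV} with it. For linear growth, Jing, Souganidis and Tran \cite{JST} obtained results when the medium is periodic in either space or time. To our knowledge, (Q1) and (Q2) have remained open.

Both answers are negative, for the following reason. If the wind is switched off near a lightlike or spacelike hyperplane, that hyperplane can be crossed in one direction only, whatever the wind does elsewhere. The change costs almost no volume. When it is made on a stream potential, it also preserves incompressibility and the mean. So a stationary medium can contain such horizons at infinitely many scales. For a steady wind the hyperplane must be invariant under $K$, and this is possible exactly when $|\bar W|\geq1$.

The contents are as follows. Section~\ref{s2} sets up the dictionary between fronts and spacetimes, and records the bounds which any effective Hamiltonian must satisfy. Section~\ref{s3} is deterministic: it shows that the large-scale causal structure can be prescribed by fixing the wind on a set of arbitrarily small density. Section~\ref{s4} superposes a sequence of such prescriptions in one mixing random wind. The main results, valid for $m\geq2$, are deduced in Section~\ref{s5}. Theorem~\ref{main} answers (Q1):

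\begin{quote}{\em
For each $A>0$ there is a smooth, incompressible, stationary, polynomially mixing wind of mean zero, with $|W|\leq A$, which has the following property. Every convex positively homogeneous $\bar H$ with $|p|\leq\bar H(p)\leq(1+A)|p|$ is the effective Hamiltonian of \eqref{G} along some sequence $\eps_j\to0$, almost surely and for all $\nu\geq0$.}
\end{quote}
No other effective Hamiltonian is possible for such a wind. For $A<1$ the Hamiltonian in \eqref{G} is convex and coercive, so superlinearity cannot be weakened to coercivity in \cite{Sc,KV}. Theorem~\ref{steady} and Corollary~\ref{sharp} answer (Q2):

\begin{quote}{\em
For $\nu=0$, all the steady incompressible stationary ergodic winds of mean $\bar W$ homogenize if and only if $|\bar W|<1$. For $|\bar W|\geq1$ there are counterexamples uniformly as close to the constant wind $\bar W$ as desired, and valid for all $\nu\geq0$.}
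\end{quote}
Here the ``if'' part is the theorem of \cite{CS}. Section~\ref{s6} contains some final comments, and an appendix lists the notation.

Our constructions owe several ideas to earlier work. Ziliotto \cite{Zi} introduced long thin structures at all scales, the larger overriding the smaller, to disprove homogenization for nonconvex Hamiltonians; see also \cite{FS}, and \cite{Ca,Ji} for recent nonconvex counterexamples of other kinds. H\"aggstr\"om and Meester \cite{HM} used sparse fast lanes to prescribe the limit shape in first passage percolation. The closest precedent is due to Bakhtin and Li \cite{BL1,BL2}. They built mixing planar vector fields whose integral curves have no asymptotic direction, using in \cite{BL2} a Voronoi-type tessellation. For $m=1$ and $\nu=0$ a front solves $\dot x=W\pm1$, so their examples already rule out homogenization for general {\em compressible} winds. They do not reach (Q1) or (Q2), since an incompressible wind on the line is constant in space.

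\section{Fronts, winds and spacetimes}\label{s2}

\subsection{Wind curves and the control formula}
Throughout, $m\geq2$. A {\em wind} is a smooth map $W:\R\times\R^m\to\R^m$ which is bounded together with each of its derivatives. It is {\em steady} if it does not depend on $t$, and {\em incompressible} if $\dv_xW=0$. Given a continuous curve $\xi$ in $\R^m$, we write $W^\xi(s,x)=W(s,x+\xi(s))$.

\begin{defi}
A Lipschitz curve $\gamma$ in $\R^m$ is a {\em wind curve} of $W$ if $|\dot\gamma(s)-W(s,\gamma(s))|\leq1$ for almost every $s$, and likewise for $W^\xi$. It is {\em $\varrho$-robust} if $|\dot\gamma(s)-W(s,y)|\leq1$ for almost every $s$ and all $y$ with $|y-\gamma(s)|\leq\varrho$.
\end{defi}

The wind curves of $W$ are those whose graphs are future-pointing causal curves of
\[
g_W=-dt^2+|dx-W\,dt|^2 .
\]
For steady $W$, this is the spacetime associated with the wind in \cite[\S3 and \S5]{CJS}.

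Let $u$ be the viscosity solution of \eqref{G} with $\eps=1$ and Lipschitz datum $u_0$. We recall its standard representation as a value function (see \cite{FSo}). Fix $(t,x)$ and a standard Brownian motion $\mathsf B$ in $\R^m$, with expectation $\mathsf E$, and put $\xi(s)=\sqrt{2\nu}\,\mathsf B_{t-s}$ for $s\in[0,t]$. A {\em control} is a process $\alpha$ with $|\alpha|\leq1$ such that $s\mapsto\alpha(t-s)$ is progressively measurable for $\mathsf B$. It determines a wind curve $\gamma$ of $W^\xi$ through
\[
\dot\gamma(s)=W^\xi(s,\gamma(s))+\alpha(s),\qquad\gamma(t)=x .
\]
Then
\begin{equation}\label{control}
u(t,x)=\inf_\alpha\mathsf E\,u_0\big(\gamma(0)+\xi(0)\big).
\end{equation}
For $\nu=0$, this is the minimum of $u_0$ over the time-zero slice of the causal past of $(t,x)$. The next lemma reduces the case of small $\nu$ to statements about curves. For $V\geq\sup|W|$ and $\varrho\in(0,1]$, put
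\begin{equation}\label{err}
e_\nu(t)=\sqrt{2m\nu t}+4m(1+V)\varrho^{-2}\nu t^2 .
\end{equation}

\begin{lemma}\label{curves}
Let $u_0$ be $1$-Lipschitz and $\lambda\in\R$.
\begin{enumerate}[(i)]
\item Suppose that, for every continuous $\xi$ with $\sup|\xi|\leq\varrho$, each wind curve of $W^\xi$ with $\gamma(t)=x$ has $u_0(\gamma(0))\geq\lambda$. Then $u(t,x)\geq\lambda-e_\nu(t)$.
\item If some control gives $u_0(\gamma(0))\leq\lambda$ on the event $\{\sup|\xi|\leq\varrho\}$, then $u(t,x)\leq\lambda+e_\nu(t)$.
\item Fix $t_0\in[0,t]$ and put $\alpha=0$ on $[t_0,t]$. Let $\Gamma$ be a $\varrho$-robust wind curve on $[0,t_0]$ which ends at $\gamma(t_0)$ and is a Borel function of that point. Then $\alpha$ extends to a control such that $\gamma=\Gamma$ on $[0,t_0]$ whenever $\sup|\xi|\leq\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathsf E|\xi(0)|\leq\sqrt{2m\nu t}$. By Doob's inequality, $\sup|\xi|>\varrho$ has probability at most $2m\nu t/\varrho^2$. All the curves involved end at $x$ and have speed at most $1+V$, so the values of $u_0(\gamma(0))$ for any two of them differ by at most $2(1+V)t$. Now (i) and (ii) follow from \eqref{control}.

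For (iii) and $s<t_0$, let $\alpha(s)$ be the projection of $\dot\Gamma(s)-W^\xi(s,\Gamma(s))$ onto the closed unit ball. It depends only on $\xi|_{[s,t]}$. If $\sup|\xi|\leq\varrho$, the projection has no effect, so $\gamma$ and $\Gamma$ solve the same differential equation with the same value at $t_0$.
\end{proof}

\subsection{Horizons}
Let $\bar W$ be a constant vector, $p$ a unit vector and $h\in\R$. The level sets of
\[
\tau(t,x)=ht-p\cdot x+\text{const.}
\]
are lightlike for $g_{\bar W}$ if $h=1+p\cdot\bar W$, and spacelike if $h$ is larger.

\begin{lemma}\label{horizon}
Let $h\geq1+p\cdot\bar W$ and $N>0$. Let $\gamma$ be a wind curve of $W^\xi$ on $[0,t]$, with $\sup|\xi|\leq1$. Assume that $W=\bar W$ at all the points within distance $1$ of the graph of $\gamma$ where $\dist(\tau,N\Z)\leq2$. Then
\[
p\cdot(\gamma(t)-\gamma(0))\leq ht+N .
\]
\end{lemma}

\begin{proof}
Put $f(s)=\tau(s,\gamma(s))$. If $\dist(f(s),N\Z)\leq1$, then $W^\xi(s,\gamma(s))=\bar W$. Hence $f'(s)\geq h-p\cdot\bar W-1\geq0$ for almost every such $s$. So the Lipschitz function $f$ cannot fall below the largest multiple of $N$ not exceeding $f(0)$, and $f(t)\geq f(0)-N$.
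\end{proof}

\begin{rem}
The hyperplanes are invariant under $K=\partial_t$ only if $h=0$. A unit vector $p$ with $1+p\cdot\bar W\leq0$ exists if and only if $|\bar W|\geq1$. In a steady wind which equals $\bar W$ near such a hyperplane, the hyperplane is a $K$-horizon in the sense of \cite[\S8.3]{CJS}.
\end{rem}

\subsection{Random winds and effective Hamiltonians}

\begin{convention}
The symbol $\R^D$ stands for $\R^m$ in the steady case and for $\R^{1+m}$ in the unsteady one. Its points are denoted by $z$, and its open Euclidean balls by $B(z,R)$. A {\em potential} is a smooth map $\Phi$ from $\R^D$ to the skew-symmetric $m\times m$ matrices. The field $(\dv\Phi)_i=\sum_j\partial_{x_j}\Phi_{ij}$ is incompressible.
\end{convention}

\begin{defi}
A {\em stationary wind} is a random wind whose law is invariant under the translations of $\R^D$, and whose bounds, for each order of derivative, are deterministic. Its {\em mean} is $\bar W=\EE W(0)$. It is {\em polynomially mixing} if there is $\delta>0$ such that, for each $R$,
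\[
|\PP(E\cap E')-\PP(E)\PP(E')|\leq C_R|z-z'|^{-\delta}
\]
whenever $E$ and $E'$ are events determined by $W|_{B(z,R)}$ and $W|_{B(z',R)}$.
\end{defi}

A polynomially mixing wind is mixing, so it is ergodic under every non-zero translation. Our examples have $\delta=1/28$.

Let $\mathcal S_A$ be the set of compact convex $S\subset\R^m$ such that
\[
\{|v|\leq1\}\subset S\subset\{|v|\leq1+A\}.
\]
It is compact for the Hausdorff distance. The support functions $h_S(p)=\max_{v\in S}p\cdot v$ of its elements are exactly the convex positively homogeneous functions between $|p|$ and $(1+A)|p|$. By the Hopf--Lax formula, the solution of $\partial_t\bar u+h_S(D\bar u)=0$ with datum $u_0$ is
\[
\bar u_S(t,x)=\min_{v\in S}u_0(x-tv).
\]
The following is the familiar enhancement inequality (compare \cite{CNS,CS}). We need it only to see that Theorem~\ref{main} is optimal.

\begin{prop}\label{apriori}
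Let $W$ be an incompressible stationary wind with mean zero and $|W|\leq A$. Let $u^\eps_p$ solve \eqref{G} with $u_0(x)=p\cdot x$. Suppose that $\eps_j\to0$ and that, for each $p$, $u_p^{\eps_j}(1,0)$ converges in probability to a constant $-\bar H(p)$. Then $\bar H=h_S$ for some $S\in\mathcal S_A$.
\end{prop}

\begin{proof}
By \eqref{control}, $-u^\eps_p(1,0)$ is a supremum of linear functions of $p$ of norm at most $1+A$. So $\bar H$ is convex, positively homogeneous and at most $(1+A)|p|$.

Let $|p|=1$ and $w=u^1_p-p\cdot x$. On bounded time intervals, $w$ and $Dw$ have deterministic bounds, and in the sense of distributions
\[
-\partial_tw+\nu\Delta w=|p+Dw|+W\cdot(p+Dw)\geq1+W\cdot p+\dv\big((p+W)w\big).
\]
The pair $(W,w)$ is stationary in $x$. Hence the Laplacian and the divergence disappear when we take expectations, and $-\EE w(t,0)\geq t$. As $u^\eps_p(1,0)=\eps w(1/\eps,0)$, bounded convergence gives $\bar H(p)\geq1$.
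\end{proof}

\section{Prescribing the causal structure on a thin set}\label{s3}

\subsection{Templates}
Fix $\bar W\in\R^m$, $A>0$ and positive constants $M_0\leq M_1\leq\cdots$. The norm $\|\cdot\|_{C^n}$ is the largest of the sup norms of the partial derivatives of order at most $n$.

\begin{defi}
A {\em template} is a family $(Z_L,\Psi_L)$, indexed by all large integers $L$, of closed sets $Z_L\subset\R^D$ and potentials $\Psi_L$ with the following properties.
\begin{enumerate}[(T1)]
\item There is a constant $C$ such that, for all $R\geq L^4$, the points at distance less than $4\sqrt L$ from $Z_L$ fill at most a fraction $C/L$ of the volume of $B(0,R)$.
\item $\limsup_{L\to\infty}\sup|\dv\Psi_L|<A$, and $\|\Psi_L\|_{C^n}\leq M_n$ for all $n$ and $L$.
\end{enumerate}
A wind $W$ {\em follows the template at scale $L$} if, for some $z_0\in\R^D$,
\[
W=\bar W+\dv\Psi_L(\cdot-z_0)\quad\text{on }(z_0+Z_L)\cap B(0,L^6).
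\]
\end{defi}

\begin{convention}
In this section, $u$ solves \eqref{G} with $\eps=1$, $L$ is large, and $t\geq0$ and $x$ satisfy $t+|x|\leq L^{11/2}$. The graphs of the curves in Lemma~\ref{curves}, together with their unit neighbourhoods, then lie over $B(0,L^6)$. So the values of $W$ outside this ball play no role.

When $W$ follows a template, we translate all the ingredients of the template by $z_0$ without changing their names. The constants $C$, and the meaning of ``large'', may depend on the template. They do not depend on $L$, $W$, $z_0$, $\nu$, $u_0$ or $(t,x)$.
\end{convention}

\subsection{The unsteady case: an arbitrary cone}
Here $\bar W=0$ and $D=m+1$. We first need a compactly supported flow which carries a ball without exceeding its speed.

\begin{lemma}\label{vortex}
There are potentials $\Omega_v$ on $\R^m$, depending linearly on $v\in\R^m$ and supported in $\{|x|\leq3\}$, such that $|\dv\Omega_v|\leq|v|$ everywhere and $\dv\Omega_v=v$ on $\{|x|\leq1\}$.
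\end{lemma}

\begin{proof}
As $\log3>1$, there is a smooth $f$, equal to $1$ on $[0,1]$ and to $0$ on $[3,\infty)$, with $-1\leq rf'(r)\leq0$. Put $(\Omega_v)_{ij}=f(|x|)(v_ix_j-x_iv_j)/(m-1)$. If $v^\parallel$ and $v^\perp$ are the components of $v$ parallel and orthogonal to $x$, then
\[
\dv\Omega_v=f\,v^\parallel+\Big(f+\frac{|x|f'}{m-1}\Big)v^\perp .
\]
Both coefficients lie in $[-1,1]$, and both equal $1$ for $|x|\leq1$.
\end{proof}

\begin{prop}\label{cone}
For each $S\in\mathcal S_A$ and $\eta\in(0,1)$ there is a template, with constants $M_n$ depending only on $n$, $m$ and $A$, which has the following property. If $|W|\leq A$, $W$ follows the template at scale $L$, and $u_0$ is $1$-Lipschitz, then
\[
|u(t,x)-\bar u_S(t,x)|\leq(\eta+C/L)\,t+CL^4+e_\nu(t).
\]
Here $e_\nu$ is given by \eqref{err} with $V=A$ and $\varrho=1$.
\end{prop}

\begin{proof}
{\em Step 1: construction.} By compactness, there is a finite set $P$ of unit vectors such that
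\[
S_P=\{v:\ p\cdot v\leq h_S(p)\text{ for all }p\in P\}
\]
lies within distance $\eta$ of $S$. Choose distinct rational points $w_0=0,w_1,\dots,w_I$ in the interior of $S$ such that each point of $S$ is within distance $\eta$ of one of them. There are $\kappa>0$ and $a\in(0,A)$ such that
\begin{equation}\label{margin}
h_S(p)-p\cdot w_i\geq\kappa,\qquad|w_i|\leq1+a\qquad(p\in P,\ 0\leq i\leq I).
\end{equation}
For $i\neq j$, the set $\Z^m+\R(w_i-w_j)$ is closed because the direction is rational, and it has measure zero because $m\geq2$. So we can choose $y_0,\dots,y_I\in\R^m$ and $d>0$ with
\begin{equation}\label{separate}
\dist\big(y_i-y_j,\ \Z^m+\R(w_i-w_j)\big)\geq d\qquad(i\neq j).
\end{equation}
The set $Z_L$ is the union of three families of subsets of $\R^{1+m}$.

The {\em pauses} are the slabs $\{\dist(t,L^3\Z)\leq L^2\}$. Let $\sigma$ be a smooth function of $t$ with $0\leq\sigma'\leq1$, such that $\sigma'=0$ in the pauses and $\sigma'=1$ where $\dist(t,L^3\Z)\geq L^2+1$. We choose it with derivatives of each positive order bounded independently of $L$.

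The {\em lanes of type $i$} are the curves $c(t)=y+\sigma(t)w_i$, where $y\in L(y_i+\Z^m)$. We include in $Z_L$ their {\em tubes} $\{|x-c(t)|\leq1\}$. By \eqref{separate}, two distinct lanes are always at distance at least $\min(d,1)L>6$.

The {\em walls} are the slabs $\{\dist(\tau_p,L^4\Z)\leq2\}$, where $p\in P$ and $\tau_p=h_S(p)t-p\cdot x$. Let $Q$ be their union.

By mollifying the indicator function of $\{\dist(\cdot,Q)>L/2\}$ at scale $L/4$, we get a smooth $\beta$ with values in $[0,1]$. It vanishes near $Q$, it equals $1$ near $\{\dist(\cdot,Q)\geq L\}$, and its derivatives of order $n$ are at most $C_{n,m}L^{-n}$. Define
\[
\Psi_L(t,x)=\beta(t,x)\sum_{\text{lanes }c}\Omega_{\frac a{1+a}\dot c(t)}\big(x-c(t)\big).
\]
The summands have disjoint supports. Hence $|\dv\Psi_L|\leq a+C/L$, and (T2) holds with $M_n$ depending only on $n$, $m$ and $A$. In a ball of radius $R\geq L^4$, the $4\sqrt L$-neighbourhoods of the pauses, the tubes and the walls fill fractions $O(L^{-1})$, $O(L^{-m/2})$ and $O(L^{-7/2})$, respectively. This gives (T1).

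The field $\dv\Psi_L$ vanishes in the pauses, in the walls and in the tubes of type $0$. In any other tube it equals $\frac a{1+a}\dot c$ at the points at distance at least $L$ from $Q$. Moreover, $|\dot c-\frac a{1+a}\dot c|\leq1$ by \eqref{margin}. Therefore, if $W$ follows the template, the following are $1$-robust wind curves:
\begin{enumerate}[(a)]
\item the curves of speed at most $1$ during a pause;
\item the lanes of type $0$;
\item the arcs of lanes whose tubes stay at distance at least $L$ from $Q$.
\end{enumerate}

{\em Step 2: the front is not too fast.} Let $\sup|\xi|\leq1$, and let $\gamma$ be a wind curve of $W^\xi$ with $\gamma(t)=x$. Since $h_S(p)\geq1$, Lemma~\ref{horizon} gives, for each $p\in P$,
\[
p\cdot(x-\gamma(0))\leq h_S(p)t+L^4\leq h_S(p)(t+L^4).
\]
Thus $x-\gamma(0)\in(t+L^4)S_P$, and this set lies within distance $\eta t+CL^4$ of $tS$. By Lemma~\ref{curves}(i),
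\[
u(t,x)\geq\bar u_S(t,x)-\eta t-CL^4-e_\nu(t).
\]

{\em Step 3: the front is not too slow.} If $t\leq L^3$, the upper bound follows from Lemma~\ref{curves}(ii) with any control. So let $t>L^3$, and choose $i$ such that $u_0(x-tw_i)\leq\bar u_S(t,x)+\eta t$.

Let $t_0\in(t-L^3,t]$ be the central time of a pause, and put $t_j=t_0-jL^3$. Use the control $\alpha=0$ on $[t_0,t]$ and put $x_0=\gamma(t_0)$, so that $|x-x_0|\leq AL^3$. We construct a curve $\Gamma$ backwards in time from $(t_0,x_0)$. Suppose that $x_j=\Gamma(t_j)$ is known. Call the index $j$ {\em blocked} if
\[
\dist\big(\tau_p(t_j,x_j),L^4\Z\big)\leq C_1L^3\quad\text{for some }p\in P,\qquad C_1=(2+A)(4+A).
\]
Put $\iota=0$ if $j$ is blocked, and $\iota=i$ otherwise. Let $c$ be the lane of type $\iota$ nearest to $x_j$ at time $t_j$, with ties broken lexicographically. Then $|c(t_j)-x_j|\leq\sqrt m\,L$ and $c(t_j-L^2)=c(t_j)$. On $[t_j-L^2,t_j]$, let $\Gamma$ go from $c(t_j)$ to $x_j$ with constant velocity. On $[t_{j+1},t_j-L^2]$, let $\Gamma=c$.

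The first piece is of kind (a). If $j$ is blocked, the second is of kind (b). Otherwise it is of kind (c), because its tube lies within distance $(3+A)L^3$ of $(t_j,x_j)$ and each $\tau_p$ is $(2+A)$-Lipschitz. So $\Gamma|_{[0,t_0]}$ is a $1$-robust wind curve, and it is a Borel function of $x_0$. At each step,
\begin{equation}\label{step}
x_j-x_{j+1}=L^3w_\iota+O(L^2).
\end{equation}

It remains to count the blocked indices $j<J:=\lfloor t_0/L^3\rfloor$. By \eqref{margin} and \eqref{step}, whether or not $j$ is blocked,
\[
\tfrac12\kappa L^3\leq\tau_p(t_j,x_j)-\tau_p(t_{j+1},x_{j+1})\leq CL^3\qquad(p\in P).
\]
By the upper bound, at most $C(1+J/L)$ points of $L^4\Z$ lie within distance $C_1L^3$ of one of the numbers $\tau_p(t_j,x_j)$, $j<J$. By the lower bound, each of these points blocks at most $1+4C_1/\kappa$ indices for each $p$. Hence at most $C(1+J/L)$ indices are blocked. Summing \eqref{step}, and allowing $CL^3$ for each of the intervals $[0,t_J]$ and $[t_0,t]$, we get
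\[
|x-\Gamma(0)-tw_i|\leq C\big(L^3+JL^2+(1+J/L)L^3\big)\leq C\,(L^3+t/L).
\]
Parts (iii) and (ii) of Lemma~\ref{curves} now give the upper bound for $u(t,x)$.
\end{proof}

\subsection{The steady case: critical and strong mean wind}
Now $D=m$.

\begin{prop}\label{two}
Let $|\bar W|\geq1$ and $0<A\leq1/2$. There are a unit vector $p$, constants $c_*>0$ and $\varrho\in(0,1]$, and two templates with the following properties. Let $W$ be steady, $|W-\bar W|\leq A$ and $u_0(x)=p\cdot x$.
\begin{enumerate}[(i)]
\item If $W$ follows the first template at scale $L$, then
\[|u(t,x)-p\cdot x|\leq L^2+e_\nu(t).\]
\item If $W$ follows the second template at scale $L$, then
\[u(t,x)\leq p\cdot x-c_*t+CL^2+e_\nu(t).\]
\end{enumerate}
Here $e_\nu$ is given by \eqref{err} with this $\varrho$ and $V=|\bar W|+A$.
\end{prop}

\begin{proof}
Choose an orthonormal basis in which $\bar W=-\mathbf e_1+b\,\mathbf e_2$ with $b\geq0$, and take $p=\mathbf e_1$.

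(i) Put $\Psi_L=0$ and $Z_L=\{\dist(x_1,L^2\Z)\leq2\}$. Then (T1) and (T2) hold. For $\sup|\xi|\leq1$, Lemma~\ref{horizon} with $h=0$ gives $\gamma_1(0)\geq x_1-L^2$ for every wind curve of $W^\xi$ ending at $x$. For the constant control $\alpha=\mathbf e_1$ we have $\dot\gamma_1=0$ wherever $\dist(\gamma_1,L^2\Z)\leq1$, so this control also gives $\gamma_1(0)\leq x_1+L^2$. Apply parts (i) and (ii) of Lemma~\ref{curves}.

(ii) Put $a=A/2$ and $\Psi_L=a\sin x_2\,(\mathbf e_1\otimes\mathbf e_2-\mathbf e_2\otimes\mathbf e_1)$. The corresponding wind is the shear $W^0=\bar W+a\cos x_2\,\mathbf e_1$. Take $\vartheta=0$ if $b=0$, and $0<\vartheta<\min(1/2,b,a/b)$ if $b>0$. For $\mu\in(0,1/2)$, let $c$ be the curve in the $(x_1,x_2)$-plane defined by $c(0)=0$ and
\[
\dot c_1=a\cos c_2-\vartheta^2\cos^2c_2-\mu,\qquad\dot c_2=b-\vartheta\cos c_2 .
\]
With $q=\vartheta^2\cos^2c_2$, we have $0\leq1-q-\mu\leq1$, and therefore
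\begin{equation}\label{slack}
|\dot c-W^0(c)|^2=(1-q-\mu)^2+q\leq1-\mu .
\end{equation}
If $b=0$, then $c(s)=(a-\mu)s\,\mathbf e_1$. If $b>0$, then $c_2$ is increasing and independent of $\mu$, the velocity $\dot c$ is periodic, and
\[
\frac d{ds}\Big(c_1-\frac ab\sin c_2\Big)=\vartheta\Big(\frac ab-\vartheta\Big)\cos^2c_2-\mu .
\]
In both cases we can fix $\mu$ so small that $c(s)=sw+O(1)$ on $\R$, for a vector $w$ with $c_*:=w_1>0$. Put $\varrho=\mu/2$.

The {\em lanes} are now the curves $c+2\pi nL^2\mathbf e_2+y$, where $n\in\Z$ and $y\perp\mathbf e_1,\mathbf e_2$. Let $Z_L$ be the closed unit neighbourhood of their union. The linear form $\ell(x)=x_2-(w_2/w_1)x_1$ is bounded along $c$. Thus $Z_L\subset\{\dist(\ell,2\pi L^2\Z)\leq C\}$, which gives (T1), and (T2) is clear.

Let $W$ follow this template. By \eqref{slack} and $|DW^0|\leq1$, the lanes are $\varrho$-robust wind curves, with any shift of their parameter. Since $|W-\bar W|\leq1/2$, so are the straight lines with either of the velocities $\bar W\pm\mathbf e_2/2$. One of these two velocities, $v$, has $|\ell(v)|\geq1/2$. As $\ell(w)=0$, the vectors $v$ and $w$ span the $(x_1,x_2)$-plane.

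By the intermediate value theorem, each lane contained in the plane $x+\operatorname{span}(\mathbf e_1,\mathbf e_2)$ meets the line $x+\R v$. If the $n$-th one meets it at $x-sv$, then $\ell(x)-s\,\ell(v)=2\pi nL^2+O(1)$. We can therefore choose $n$ so that $0\leq s\leq CL^2$. Going backwards in time from $(t,x)$, let $\Gamma$ follow the line until it reaches this point, and the lane from then on. Then $x_1-\Gamma_1(0)\geq c_*t-CL^2$. We conclude by parts (iii), with $t_0=t$, and (ii) of Lemma~\ref{curves}.
\end{proof}

\section{Superposition of scales}\label{s4}

We now build a stationary wind which follows a whole sequence of templates near the origin. Each template overwrites the previous ones, but only on a set so thin that it misses the region where they are observed. The templates may also be dilated by a factor $L^q$, which makes the viscosity negligible when $q=6$.

\begin{prop}\label{glue}
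Let $\mathcal T_1,\mathcal T_2,\dots$ be templates on $\R^D$ with the same $\bar W$, $A$ and $(M_n)$. Let $L^0_1,L^0_2,\dots$ be integers, and let $q\in\{0,6\}$. There are integers $L_k\geq L_k^0$, tending to infinity, and an incompressible stationary wind $W$ such that:
\begin{enumerate}[(i)]
\item $W$ has mean $\bar W$ and $|W-\bar W|\leq A$;
\item almost surely, for all large $k$, the wind $z\mapsto W(L_k^qz)$ follows $\mathcal T_k$ at scale $L_k$;
\item $W$ is polynomially mixing.
\end{enumerate}
If $q=0$, then $W-\bar W=\dv\Phi$ for a bounded stationary potential $\Phi$.
\end{prop}

\begin{proof}
{\em Step 1: the iteration.} We choose the $L_k$ inductively, with $L_1\geq4$ and $L_k\geq L_{k-1}^{24}$. Each one will also have to exceed finitely many deterministic bounds which appear below. Let $(Z_L,\Psi_L)$ be the template $\mathcal T_k$, and put
\[
r_k=L_k^q,\qquad\rho_k=r_k\sqrt{L_k},\qquad Z^k=r_kZ_{L_k},\qquad\Psi^k=r_k\Psi_{L_k}(\cdot/r_k).
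\]
Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes in $\R^D$ with intensities $\lambda_k=(r_kL_k^7)^{-D}$. For $y\in\Pi_k$, let $\mathcal V_y$ be its open Voronoi cell, and put
\[
U_y=\big\{z:\ \dist(z,y+Z^k)<2\rho_k,\ \ \overline{B}(z,2\rho_k)\subset\mathcal V_y\big\}.
\]
Let $\theta_y$ be the convolution of the indicator function of $U_y$ with a fixed nonnegative mollifier, rescaled to have support in $B(0,\rho_k)$. The supports of the $\theta_y$, $y\in\Pi_k$, are disjoint and locally finite. Starting from $\Phi_0=0$, define
\[
\Phi_k=\Phi_{k-1}+\sum_{y\in\Pi_k}\theta_y\big(\Psi^k(\cdot-y)-\Phi_{k-1}\big).
\]
At each point this is a convex combination, so $|\Phi_k|\leq M_0r_k$. The derivatives of $\theta_y$ of order $n\geq1$ are at most $C_n\rho_k^{-n}$. Let $[\,\cdot\,]_n$ be the largest sup norm of the derivatives of orders $1,\dots,n$. Then $[\Psi^k]_n\leq M_n$, and the Leibniz rule gives
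\begin{align*}
[\Phi_k]_n&\leq\big(1+C_nL_k^{-1/2}\big)\max\big([\Phi_{k-1}]_n,M_n\big),\\
\sup|\dv\Phi_k|&\leq\max\big(\sup|\dv\Phi_{k-1}|,\ \sup|\dv\Psi^k|\big)+C_1M_0L_k^{-1/2},
\end{align*}
with constants which depend only on $n$ and $D$. As $\sum L_k^{-1/2}<\infty$, the first line bounds $[\Phi_k]_n$ by a deterministic constant independent of $k$. By the second line and (T2), if each $L_k$ is large enough, then $\sup|\dv\Phi_k|\leq a_k$ for deterministic numbers $a_k<A$.

{\em Step 2: two unlikely events.} Let $y_k$ be the point of $\Pi_k$ nearest to the origin. Let $E_k$ be the event that some $\theta_y$, $y\in\Pi_k$, does not vanish identically on $B(0,\rho_k)$. In that case $U_y$ meets $B(0,2\rho_k)$, which forces $y=y_k$ and $\dist(-y_k,Z^k)<4\rho_k$.

The density of $-y_k$ at a point $z$ is
\[
\lambda_ke^{-\lambda_k|B(0,|z|)|}=\int_{|B(0,|z|)|}^\infty\lambda_k^2e^{-\lambda_kv}\,dv .
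\]
So its law is a mixture of the uniform laws on the balls centred at $0$, in which the ball of volume $v$ has weight $\lambda_k^2ve^{-\lambda_kv}\,dv$. The balls of radius less than $r_kL_k^4$ have total weight $O(L_k^{-6D})$, and (T1) applies to the others. Hence $\PP(E_k)\leq C/L_k$, where $C$ depends only on $\mathcal T_k$. For $L_k$ large,
\begin{equation}\label{Ek}
\PP(E_k)\leq L_k^{-1/2}.
\end{equation}

Let $F_k$ be the event that $\mathcal V_{y_k}$ does not contain $\overline{B}(0,2r_kL_k^6)$. By scaling, $\PP(F_k)$ is the probability that, for unit intensity, the cell of the origin does not contain $\overline{B}(0,2/L_k)$. This tends to $0$ as $L_k\to\infty$, so we may assume that $\PP(F_k)\leq2^{-k}$.

{\em Step 3: proof of (i) and (ii).} By the Borel--Cantelli lemma, almost surely only finitely many $E_k$ and $F_k$ occur. In particular, the sequence $\Phi_k$ is eventually constant on every ball. This last event is translation invariant. On it we put $\Phi=\lim\Phi_k$, and off it we put $\Phi=0$. Then $W=\bar W+\dv\Phi$ is an incompressible stationary wind with $|W-\bar W|\leq A$. If $q=0$, then $|\Phi|\leq M_0$.

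Each $\Phi_k$ is bounded and stationary, so $\EE\dv\Phi_k=\dv\EE\Phi_k=0$. Bounded convergence gives $\EE W=\bar W$.

Suppose that neither $F_k$ nor any $E_j$ with $j>k$ occurs. Since $\rho_j\geq L_k^{12}\geq r_kL_k^6$ for $j>k$, we have $\Phi=\Phi_k$ on $B(0,r_kL_k^6)$. Let $z$ be a point of $y_k+Z^k$ in this ball. As $4\rho_k\leq r_kL_k^6$, the ball $B(z,2\rho_k)$ lies in $U_{y_k}$. Therefore $\theta_{y_k}=1$ and $\Phi=\Psi^k(\cdot-y_k)$ near $z$. This proves (ii), with $z_0=y_k/r_k$.

{\em Step 4: proof of (iii).} Fix $R$. For large $s$, define $k$ by $L_k^{14}\leq s<L_{k+1}^{14}$. Then $\rho_{k+1}\geq s^{1/28}\geq R$. By \eqref{Ek}, we have $\Phi=\Phi_k$ on $B(0,R)$ outside an event of probability at most $\sum_{j>k}L_j^{-1/2}\leq2s^{-1/28}$.

To compute $\Phi_k$ on $B(0,R)$, it is enough to know, for each $j\leq k$, the nearest points of $\Pi_j$ to each point of $B(0,R+3\rho_j)\subset B(0,s/4)$. If $\Pi_j$ meets $B(0,s/4)$, these nearest points lie in $B(0,s)$. Since $r_jL_j^7\leq s^{13/14}$, the probability that some $\Pi_j$ with $j\leq k$ misses $B(0,s/4)$ is at most $k\exp(-s^{1/14}/C)$, and $k\leq s$.

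Thus, outside an event of probability $O(s^{-1/28})$, the restriction $W|_{B(0,R)}$ coincides with a function of the Poisson points in $B(0,s)$. The same holds around any other centre. The points in disjoint balls are independent, so the choice $s=|z-z'|/2$ gives (iii) with $\delta=1/28$.
\end{proof}

\section{Applications to homogenization}\label{s5}

The results of Section~\ref{s3} are transferred to \eqref{G} by scaling. With the notation of Proposition~\ref{glue}, put $\eps_k=L_k^{-5-q}$. Then
\begin{equation}\label{scale}
u(t,x)=L_k^5\,u^{\eps_k}\big(L_k^{-5}t,\ L_k^{-5}x\big)
\end{equation}
solves \eqref{G} with $\eps=1$, wind $W(L_k^q\,\cdot)$ and viscosity $\nu_k=\nu L_k^{-q}$. Its datum has the same Lipschitz constant as $u_0$. If $q=6$, or if $\nu=0$, then \eqref{err} gives
\begin{equation}\label{small}
L_k^{-5}e_{\nu_k}(L_k^5t)\leq C\big(\sqrt{\nu t}+\nu t^2\big)/L_k ,
\end{equation}
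where $C$ depends only on $m$, $V$ and $\varrho$.

\subsection{Unsteady winds}

\begin{thm}\label{main}
Let $m\geq2$ and $A>0$. There are an incompressible, polynomially mixing stationary wind $W$ on $\R^{1+m}$, with mean zero and $|W|\leq A$, and a deterministic sequence $\eps_j(S)\to0$ for each $S\in\mathcal S_A$, such that the following holds almost surely. For all $S\in\mathcal S_A$, all $\nu\geq0$ and all Lipschitz $u_0$,
\[
u^{\eps_j(S)}\longrightarrow\bar u_S\quad\text{locally uniformly on }[0,\infty)\times\R^m .
\]
If the conclusion is required only for $\nu=0$, one can take $W=\dv\Phi$ with $\Phi$ stationary and bounded.
\end{thm}

\begin{proof}
Choose a sequence $S_k$ such that each of its tails is dense in $\mathcal S_A$. Let $\mathcal T_k$ and $C_k$ be the template and the constant of Proposition~\ref{cone} for $S_k$ and $\eta=1/(k+1)$. Let $L_k^0\geq kC_k$ be so large that this proposition applies for all $L\geq L_k^0$. Let $W$ be given by Proposition~\ref{glue} with $q=6$, or with $q=0$ for the last assertion. We work on the event of part (ii) of that proposition.

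By homogeneity, we may assume that $u_0$ is $1$-Lipschitz. For all large $k$ and $t+|x|\leq\sqrt{L_k}$, Proposition~\ref{cone}, \eqref{scale} and \eqref{small} give
\[
|u^{\eps_k}(t,x)-\bar u_{S_k}(t,x)|\leq\frac{2t+1}k+\frac{C(\sqrt{\nu t}+\nu t^2)}{L_k}.
\]
Moreover, $|\bar u_{S_k}-\bar u_S|$ is at most $t$ times the Hausdorff distance from $S_k$ to $S$. It remains to choose a subsequence $S_{k_j}\to S$ and to put $\eps_j(S)=\eps_{k_j}$.
\end{proof}

\begin{rem}
(1) For $u_0(x)=p\cdot x$ with $|p|=1$, every number in $[-1-A,-1]$ is the almost sure limit of $u^\eps(1,0)$ along some sequence. So there is no convergence even in law. By Proposition~\ref{apriori}, no incompressible stationary wind with mean zero and $|W|\leq A$ has a larger set of effective Hamiltonians.

(2) When $\Phi$ is bounded, the averages of $W(t,\cdot)$ over cubes of side $R$ are $O(1/R)$, uniformly in the cube, the time and the realization. So the wind has the uniformly small mean drift required in \cite{BIN,ZZ}. The hypotheses on temporal dependence in those papers therefore cannot be replaced by ergodicity, nor by polynomial decay of local correlations.
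\end{rem}

\subsection{Steady winds and the causal character of the Killing field}

\begin{thm}\label{steady}
Let $m\geq2$, $|\bar W|\geq1$ and $A>0$. There is a steady, incompressible, polynomially mixing stationary wind $W$ on $\R^m$, with mean $\bar W$ and $|W-\bar W|\leq A$, for which \eqref{G} does not homogenize for any $\nu\geq0$.

More precisely, there are a unit vector $p$, a constant $c_*>0$ and deterministic sequences $\eps_j',\eps_j''\to0$ such that, almost surely, for $u_0(x)=p\cdot x$, all $\nu\geq0$ and all $(t,x)$,
\[
\lim_{j\to\infty}u^{\eps_j'}(t,x)=p\cdot x,\qquad\limsup_{j\to\infty}u^{\eps_j''}(t,x)\leq p\cdot x-c_*t .
\]
If the conclusion is required only for $\nu=0$, one can take $W=\bar W+\dv\Phi$ with $\Phi$ stationary and bounded.
\end{thm}

\begin{proof}
We may assume that $A\leq1/2$. Apply Proposition~\ref{glue}, with $q=6$ or $q=0$ as before, taking as $\mathcal T_k$ the first template of Proposition~\ref{two} for odd $k$ and the second for even $k$. By \eqref{scale} and \eqref{small}, the errors in Proposition~\ref{two} tend to zero for each fixed $(t,x)$. Take $\eps_j'=\eps_{2j-1}$ and $\eps_j''=\eps_{2j}$.
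\end{proof}

The positive result of Cardaliaguet and Souganidis \cite{CS} reads as follows in our notation. {\em If $\nu=0$ and $W$ is a steady, incompressible, ergodic stationary wind with $|\EE W|<1$, then \eqref{G} homogenizes, almost surely and locally uniformly.} Combining it with Theorem~\ref{steady}, we obtain a criterion for all winds whose pattern travels with a constant velocity $U$. The case $U=0$ is (Q2).

\begin{cor}\label{sharp}
Let $m\geq2$, $\nu=0$ and $U,\bar W\in\R^m$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item Equation \eqref{G} homogenizes for every wind $W(t,x)=W_0(x-tU)$ such that $W_0$ is a steady, incompressible, ergodic stationary wind with mean $\bar W$.
\item The Killing field $K=\partial_t+U\cdot\partial_x$ of $g_W$ is timelike for the flat metric $g_{\bar W}$, that is, $|\bar W-U|<1$.
\end{enumerate}
\end{cor}

\begin{proof}
The function $u^\eps(t,x+tU)$ solves \eqref{G} for the steady wind $W_0-U$, whose mean is $\bar W-U$. Apply \cite{CS} if $|\bar W-U|<1$, and Theorem~\ref{steady} otherwise.
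\end{proof}

\section{Conclusions and further developments}\label{s6}

The division of winds into mild, critical and strong in \cite{CJS}, applied to the mean flow, decides whether ergodicity is enough for homogenization. With a timelike Killing field it is. With a lightlike or spacelike one, or with none, the medium can contain horizons at arbitrarily large scales. A horizon stops a front only because the speed of propagation is bounded. This explains the contrast with superlinear Hamiltonians, for which a thin layer can be crossed at a cost which is negligible on large scales.

Two matters are not settled here. The exponent $1/28$ has not been optimized, and we do not determine which rate of decay of local correlations, if any, restores homogenization. Our construction also needs dependence at all distances, so it says nothing about steady winds with $|\bar W|\geq1$ and a finite range of dependence.

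\section*{Appendix: list of symbols}

\begin{center}
\begin{tabular}{lll}
\hline
Symbol & Meaning & Place\\
\hline
$W$, $\bar W$, $W^\xi$ & wind, its mean, wind displaced by $\xi$ & \S2.1, \S2.3\\
$g_W$ & Lorentzian metric of the wind & \S2.1\\
$e_\nu$ & error caused by viscosity & Eq.~\eqref{err}\\
$\R^D$ & $\R^m$ (steady) or $\R^{1+m}$ (unsteady) & \S2.3\\
$\mathcal S_A$, $h_S$, $\bar u_S$ & effective shapes, Hamiltonians, solutions & \S2.3\\
$(Z_L,\Psi_L)$ & template & \S3.1\\
$L_k$, $r_k$, $\rho_k$ & scales of the $k$-th stage & \S\ref{s4}\\
\hline
\end{tabular}
\end{center}

\end{document}
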